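\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}

\begin{document}

\title[Distinguished matrices beyond the semidefinite cases]
{Distinguished matrices of\\ isolated hypersurface singularities\\
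beyond the semidefinite cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balnojan and Hertling used the variance of spectral numbers to
recognize the distinguished matrices of singularities among the
unitriangular integral matrices $S$ with $S+S^t$ positive
semidefinite. This paper extends their theorem to all $S$ for which
$S+S^t$ has at most one negative eigenvalue. The tool is a sharp lower
bound for the variance which contains an Euler characteristic. This
term cannot be omitted, and the purely spectral criterion which they
conjectured fails in each size $n\geq 8$. The bound on the number of
negative eigenvalues is optimal. With two of them, no invariant of the
integral bilinear form $S$ recognizes the distinguished matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\noindent
Let $T_n(\Z)$ be the set of upper triangular integral $n\times n$
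matrices with diagonal entries $1$. The normalized Seifert form of an
isolated hypersurface singularity with Milnor number $n$, written in a
distinguished basis of vanishing cycles, gives an element of $T_n(\Z)$.
A matrix is {\it distinguished} if it arises in this way from some
singularity. The matrices of a fixed singularity make up one orbit of
the group $\Br_n\ltimes\{\pm1\}^n$ of braids and sign changes. We call
two matrices in the same orbit {\it equivalent} and write $S\sim S'$.
Balnojan and Hertling \cite{BaH25} raised the following problem.

\begin{question}\label{t1.1}
Which elements of $T_n(\Z)$ are distinguished?
\end{question}

Three necessary conditions are classical. The matrix $S$ is
{\it connected}, which means that its Coxeter-Dynkin diagram (with an
edge between $i<j$ if $S_{ij}\neq0$) is connected. It lies in the set
$T_n^{S^1}(\Z)$ of matrices for which all eigenvalues of the monodromy
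matrix $S^{-1}S^t$ have modulus $1$. And $\tr(S^{-1}S^t)=1$.

Let $n_-(S)$ be the number of negative eigenvalues of $S+S^t$. Consider
$S\in T_n^{S^1}(\Z)$ with $n_-(S)\leq1$. As $S^{-1}S^t$ is real with
determinant $1$, there is a unique tuple
$\Sp(S)=(\alpha_1,...,\alpha_n)$ with
$$-\tfrac12\leq\alpha_1\leq...\leq\alpha_n\leq\tfrac12,\qquad
\alpha_j+\alpha_{n+1-j}=0,$$
such that the numbers $e^{-2\pi i\alpha_j}$ are the eigenvalues of
$S^{-1}S^t$. This is the {\it spectrum} of $S$ (see also Remark
\ref{t4.3}). Its {\it variance} is
$\Var(\Sp(S)):=\frac1n\sum_j\alpha_j^2$. The main result of
\cite{BaH25} settles Question \ref{t1.1} for $n_-(S)=0$.

\begin{theorem}[{\cite[Theorems 6.2 and 7.4]{BaH25}}]\label{t1.2}
Let $S\in T_n(\Z)$ be connected with $n_-(S)=0$.

(a) If $S+S^t$ is invertible, then
$\Var(\Sp(S))\geq\frac{\alpha_n-\alpha_1}{12}$, with equality precisely
for the distinguished matrices of the ADE-singularities.

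(b) If it is not invertible, then
$\Var(\Sp(S))\leq\frac{\alpha_n-\alpha_1}{12}$ holds for precisely four
orbits. Three belong to the simple elliptic singularities, and the
fourth has $\tr(S^{-1}S^t)=2$.
\end{theorem}

For indefinite $S+S^t$, \cite{BaH25} offers a conjecture and some
examples. We treat all cases with $n_-(S)\leq1$. This requires one more
invariant. If $S+S^t$ has corank $1$, let $d(S)$ be the determinant of
the form which it induces on the quotient of $\Z^n$ by the radical.
For any other corank put $d(S):=0$. Define the {\it Euler
characteristic}
\begin{equation}\label{1.1}
\chi(S):=d(S)\cdot\prod_{j:\,|\alpha_j|<1/2}
\bigl(2\cos(\pi\alpha_j)\bigr)^{-1}.
\end{equation}
We also need the {\it star matrices} $S(p_1,...,p_m)$ of Definition
\ref{t2.4}. Their diagrams have a doubled center and $m$ arms with
$p_1-1,...,p_m-1$ vertices. The following is our main result.

\begin{theorem}\label{t1.3}
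Let $n\geq2$, and let $S\in T_n^{S^1}(\Z)$ be connected with
$n_-(S)\leq1$.

(a) Suppose $n_-(S)=0$ or $\alpha_1<\alpha_2$. Then
\begin{equation}\label{1.2}
\Var(\Sp(S))\geq\frac{\alpha_n-\alpha_1}{12}+\frac{\chi(S)}{6n}.
\end{equation}
Equality holds if and only if $S$ is a distinguished matrix of an
ADE-singularity or $S\sim S(p_1,...,p_m)$ for some $m\geq0$ and
$p_i\geq2$. In the second case
\begin{equation}\label{1.3}
\chi(S)=2-\sum_{i=1}^m\Bigl(1-\frac1{p_i}\Bigr),\qquad
\tr(S^{-1}S^t)=m-2.
\end{equation}

(b) $S$ is distinguished if and only if $\tr(S^{-1}S^t)=1$,
$\alpha_1<\alpha_2$ and
\begin{equation}\label{1.4}
\Var(\Sp(S))\leq\frac{\alpha_n-\alpha_1}{12}
+\frac{\min(0,\chi(S))}{6n}.
\end{equation}
The singularity is then simple, simple elliptic or hyperbolic.
\end{theorem}

For $n_-(S)=0$ one has $\chi(S)\geq0$. So part (a) contains Theorem
\ref{t1.2}, and the four orbits there are the solutions $(3,3,3)$,
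$(2,4,4)$, $(2,3,6)$ and $(2,2,2,2)$ of $\chi=0$. We use Theorem
\ref{t1.2} (a), but we obtain a new proof of Theorem \ref{t1.2} (b),
which needs no tables of subroot lattices. None of the three conditions
in Theorem \ref{t1.3} (b) can be dropped (Examples \ref{t5.4}). Theorem
\ref{t5.3} classifies all orbits of connected matrices with $n_-(S)=1$
and $\alpha_1<\alpha_2$.

One would like to have such a criterion for every signature. Conjecture
1.4 (b) in \cite{BaH25} proposes one. It consists of inequalities for
the spectrum which, following Cecotti and Vafa \cite{CV93}, should be
obtained by continuing the eigenvalues of $S^{-1}S^t$ along a path of
real matrices. A weaker hope is that some invariants of the integral
bilinear form $S$ suffice, as $\Sp(S)$ and $\chi(S)$ do above. The next
theorem rules out both.

\begin{theorem}\label{t1.4}
(a) (Theorem \ref{t6.1}) For each $n\geq8$ there is an affine line
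$(S_\rho)_{\rho\in\R}$ of real unitriangular $n\times n$ matrices along
which the eigenvalues of $S_\rho^{-1}S_\rho^t$ are constant and such
that $S_1$ is distinguished, while $S_2,S_3,...$ are integral,
connected, pairwise inequivalent and not distinguished. They have
$n_-=1$.

(b) (Theorem \ref{t6.4}) Let $S\in T_{18}(\Z)$ be a distinguished matrix
of $z_0^4+z_1^4+z_2^3$. Then $n_-(S)=2$, and the congruence class
$\{P^tSP\,|\,P\in GL_{18}(\Z)\}$ contains infinitely many orbits of
connected matrices in $T_{18}(\Z)$ which are not distinguished for any
singularity.
\end{theorem}

So invariants of the bilinear form recognize the distinguished matrices
among the connected matrices with $n_-(S)\leq s$ if and only if
$s\leq1$. For $s\geq2$ an answer to Question \ref{t1.1} needs finer
invariants of the orbit, and we do not have one.

We mention the closest other work. Baumeister, Wegener and Yahiatene
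\cite{BaWY21} described the distinguished bases of a hyperbolic
singularity inside its Milnor lattice. There the lattice, the vanishing
cycles and the monodromy are given, whereas in Theorem \ref{t1.3} they
have to be identified. For the star matrices, equality in \eqref{1.2}
is the formula of Libgober-Wood type for orbifold curves in Ebeling and
Takahashi \cite[section 3]{ET13}. What is new here is the inequality
and the determination of its extremal cases. Becerra, Katzarkov and
Lupercio \cite{BKL26} recently disproved Hertling's variance conjecture,
with Milnor number $1386$. That concerns the necessity of the
inequalities conjectured in \cite{BaH25}, and Theorem \ref{t1.4}
concerns their sufficiency.

Section \ref{s2} introduces a doubling construction and a congruence
invariant. Section \ref{s3} lists the results on root lattices and
singularities which are quoted later. Section \ref{s4} gives a normal
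form for $n_-(S)\leq1$. Section \ref{s5} proves Theorem \ref{t1.3}, and
section \ref{s6} proves Theorem \ref{t1.4}.

\section{Tuples of roots and doubled matrices}\label{s2}

\begin{definition}\label{t2.1}
Consider a $\Z$-lattice with an integral symmetric bilinear form $I$.
A {\it root} is a vector $a$ with $I(a,a)=2$. Its reflection is
$s_a(v):=v-I(a,v)a$. The {\it matrix} of a tuple $(a_1,...,a_n)$ of
roots is the matrix $S\in T_n(\Z)$ with $S_{ij}=I(a_i,a_j)$ for $i<j$.
The {\it product} of the tuple is $s_{a_1}\cdots s_{a_n}$. The group
$\Br_n\ltimes\{\pm1\}^n$ acts on such tuples by sign changes and by the
{\it moves}
$$\sigma_i:(a,b)\mapsto(s_a(b),a),\qquad
\sigma_i^{-1}:(a,b)\mapsto(b,s_b(a))$$
on the entries $(a,b)=(a_i,a_{i+1})$.
\end{definition}

\begin{remarks}\label{t2.2}
(i) The following is standard, see \cite[section 2]{BaH25}. The action
preserves the product, the group $\Gamma$ generated by the $s_{a_i}$,
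and the set $\Gamma\{\pm a_1,...,\pm a_n\}$. It induces the action on
$T_n(\Z)$. Equivalent matrices are congruent over $\Z$. Therefore
$n_-$, $\Sp$, $\chi$ and $\tr(S^{-1}S^t)$ are constant on orbits.

(ii) For $S\in T_n(\Z)$ equip $H_\Z=\Z^n$ with the form $I$ given by
$S+S^t$. The standard basis $(e_1,...,e_n)$ is a tuple of roots with
matrix $S$ and product $-S^{-1}S^t$. This product has the
characteristic polynomial $\det(xS+S^t)$. The image
$(\overline{e_1},...,\overline{e_n})$ in the nondegenerate lattice
$\oH_\Z:=H_\Z/\Rad I$ is a generating tuple with the same matrix $S$.
We call $S$ {\it positive definite} if $I$ is positive definite.
\end{remarks}

The next lemma is known, see \cite{LR16} and \cite[Lemma 2.5]{WY20}.

\begin{lemma}\label{t2.3}
A pair $(b,b)$ of equal neighbors can be shifted to any place in a
tuple without changing the other entries. It can also be replaced by
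$(w(b),w(b))$ for any $w$ in the group generated by the reflections of
the other entries. Both operations preserve the orbit.
\end{lemma}

{\bf Proof:} Use $(b,b,a)\sim(b,s_b(a),b)\sim(a,b,b)$ and
$(a,b,b)\sim(s_a(b),s_a(b),a)$. \hfill$\Box$

\begin{definition}\label{t2.4}
(a) For real unitriangular matrices $R$ (possibly empty) and $G$ and a
real matrix $\Lambda$ of suitable size put
$$D(R,\Lambda,G):=\begin{pmatrix}R&\Lambda&\Lambda\\0&G&2G\\0&0&G
\end{pmatrix}.$$
For a column $\ell$, the matrix $D(R,\ell):=D(R,\ell,(1))$ is called a
{\it doubling} of $R$. Any tuple which ends with a pair $(b,b)$ has a
matrix of this shape.

(b) For $p\geq2$ let $R_p\in T_{p-1}(\Z)$ have the entries $-1$ directly
above the diagonal and $0$ further above, and let
$\ell_p:=(-1,0,...,0)^t\in\Z^{p-1}$. The {\it star matrix}
$S(p_1,...,p_m)$ is $D(R,\ell)$, where $R=\diag(R_{p_1},...,R_{p_m})$
and $\ell$ has the blocks $\ell_{p_1},...,\ell_{p_m}$.
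\end{definition}

\begin{lemma}\label{t2.5}
Let $D=D(R,\Lambda,G)$.

(a) $\det(xD+D^t)=\det(xR+R^t)\cdot\det(xG-G^t)^2$. This does not depend
on $\Lambda$.

(b) Let $R,\Lambda,G$ be integral, and let $X$ and $Y$ be integral
matrices with
\begin{equation}\label{2.1}
X^tRX+X^t\Lambda+GY-Y^tG=0.
\end{equation}
Then $D$ is congruent over $\Z$ to $D(R,\widetilde\Lambda,G)$, where
\begin{equation}\label{2.2}
\widetilde\Lambda:=\Lambda+RX+R^tX(G^t)^{-1}G.
\end{equation}
\end{lemma}

{\bf Proof:} Subtract the second block column from the third one, and
do the same with the rows. This shows that $D$ is congruent to the
following matrix $D'$. Define also $P$, where $E$ denotes unit matrices:
$$D'=\begin{pmatrix}R&\Lambda&0\\0&G&G\\0&-G&0\end{pmatrix},\qquad
P=\begin{pmatrix}E&X&0\\0&E&0\\-G^{-1}X^tR&Y&E\end{pmatrix}.$$
With $J=xG-G^t$, the last block row of $xD'+D'^t$ has the blocks
$0,-J,0$, and the last block column has the blocks $0,J,0$. This gives
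(a). One has $\det P=1$, and for arbitrary $X$ and $Y$ multiplication
gives
\begin{equation}\label{2.3}
P^tD'P=\begin{pmatrix}R&\widetilde\Lambda&0\\
0&G+X^tRX+X^t\Lambda+GY-Y^tG&G\\0&-G&0\end{pmatrix}.
\end{equation}
This gives (b). \hfill$\Box$

\begin{definition}\label{t2.6}
For $S\in T_n(\Z)$ let $\Pi(S)$ be the set of primes $\pi$ for which
$\{1,...,n\}$ splits into two nonempty parts such that $\pi$ divides
$S_{ij}$ whenever $i$ and $j$ are in different parts.
\end{definition}

\begin{lemma}\label{t2.7}
$\Pi(S)$ depends only on the orbit of $S$. It is finite if and only if
$S$ is connected.
\end{lemma}

{\bf Proof:} Fix $\pi$ and a splitting. A move on two roots in the same
part replaces them by integral combinations of them. A move on two roots
in different parts is modulo $\pi$ just their exchange. In both cases
the new tuple splits again modulo $\pi$. The second statement holds
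because there are only finitely many splittings. \hfill$\Box$

\section{Review of results on root lattices and singularities}\label{s3}

A {\it root lattice} is here a positive definite lattice $U$ which is
generated by roots, so an orthogonal sum of lattices of the types $A$,
$D$ and $E$. Its Weyl group is $W$, and $U^*\subset U_\Q$ is the dual
lattice. A {\it quasi-Coxeter element} is the product of a $\Z$-basis
of $U$ which consists of roots.

\begin{theorem}\label{t3.1}
Let $U$ be a root lattice of rank $l$.

(a) (\cite[Corollary 1.4]{LR16} with \cite[Lemma 3]{Ca72}) Any tuple of
roots in $U$ is equivalent to a tuple which consists of some pairs
$(b,b)$, followed by linearly independent roots.

(b) (\cite{Vo85}, \cite{BaGRW17}, see \cite[Theorem 3.14]{BaH25}) The
$l$-tuples of roots whose product is a given quasi-Coxeter element form
one orbit. The reflections of such a tuple generate $W$.

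(c) (\cite[ch. 4]{CS99}) The lattices $A_{p-1}$, $D_l$ $(l\geq4)$,
$E_6$, $E_7$, $E_8$ have the determinants $p,4,3,2,1$. The minima of
$I(\lambda,\lambda)$ on $U^*-\{0\}$ are $1-\frac1p,1,\frac43,\frac32,2$.
For $A_{p-1}$ the minimum is attained precisely on $\pm W\omega$, where
$\omega$ is the fundamental weight of an end of the Dynkin diagram.
\end{theorem}

For $\frac1p+\frac1q+\frac1r\leq1$ let $T_{pqr}$ be the singularity
$z_0^p+z_1^q+z_2^r+az_0z_1z_2$ with generic $a$. Its Milnor number is
$p+q+r-1$. It is {\it simple elliptic} if the sum of the three fractions
is $1$, and {\it hyperbolic} otherwise. General references for the next
theorem are \cite{AGV88} and \cite{Eb20}.

\begin{theorem}\label{t3.2}
(a) (Monodromy theorem, \cite{AC73}, \cite{Ga74a}) A distinguished
matrix $S$ is connected, lies in $T_n^{S^1}(\Z)$ and has
$\tr(S^{-1}S^t)=1$. The vectors $e_1,...,e_n$ lie up to sign in one
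orbit of $\Gamma=\langle s_{e_1},...,s_{e_n}\rangle$.

(b) \cite{Ar73} Up to suspension, the singularities with $n_-\leq1$ are
the ADE-singularities and the members of the families $T_{pqr}$. All
singularities with $n\leq7$ are ADE-singularities.

(c) (\cite{Ga74b}, see also \cite[Example 2.3]{GH15}) $S(p,q,r)$ is a
distinguished matrix of $T_{pqr}$.

(d) \cite{Ga73} If $S$ and $S'$ are distinguished matrices of
singularities $f$ and $f'$ in different variables, then the Kronecker
product $S\otimes S'$ is a distinguished matrix of $f+f'$.
\end{theorem}

\begin{corollary}\label{t3.3}
If $S$ is distinguished, then $\Pi(S)=\emptyset$.
\end{corollary}

{\bf Proof:} For $\pi\in\Pi(S)$, the basis vectors in one part would
span a $\Gamma$-invariant subspace of $H_\Z/\pi H_\Z$ which does not
contain the other basis vectors. This contradicts Theorem \ref{t3.2}
(a). \hfill$\Box$

\section{A normal form}\label{s4}

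The following theorem takes over the role of Theorem \ref{t3.1} (a) in
the case of one negative eigenvalue. The idea of removing a peak of a
path by a move comes from \cite[Proposition 2.2]{BaDSW14} and
\cite{WY20}, where it is applied to the Bruhat graph of a Coxeter group.
We apply it to a closed polygon in the light cone or its interior.

\begin{theorem}\label{t4.1}
Any $S\in T_n^{S^1}(\Z)$ with $n_-(S)=1$ is equivalent to a doubling
$D(R,\ell)$ with $R\in T_{n-2}(\Z)$ and $\ell\in\Z^{n-2}$.
\end{theorem}

{\bf Proof:} We work in $\oH_\Z$. Let $\Gamma$ and $c$ be the reflection
group and the product of $(\overline{e_1},...,\overline{e_n})$. By Lemma
\ref{t2.3} it suffices to find an equivalent tuple with two equal
neighbors.

{\bf Step 1:} {\it A fixed vector.} Let $C$ be one of the two components
of $\{v\in\oH_\R\,|\,I(v,v)<0\}$. The reflection of a root fixes a
vector in $C$, so $\Gamma$ preserves $C$. The rays in the closure
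$\overline C$ form a closed ball. By Brouwer's theorem $c$ has an
eigenvector in $\overline C$ with a positive eigenvalue. This eigenvalue
has modulus $1$, so it is $1$. Thus $I$ is not positive definite on the
rational subspace $\ker(c-\id)$. Diagonalizing $I$ on it over $\Q$, we
find $v\in\oH_\Z\cap\overline C$ with $v\neq0$ and $c(v)=v$.

{\bf Step 2:} {\it A height function.} Choose $v^*\in C$ outside
countably many hyperplanes, so that $h:=-I(v^*,\cdot)$ is injective on
$\oH_\Z$. The function $h$ is positive on $\overline C-\{0\}$, and its
sublevel sets in $\overline C$ are compact. Hence each of them contains
only finitely many points of the orbit $\Gamma v$. After replacing $v^*$
by a suitable element of $\Gamma v^*$, we can suppose that $v$ is the
point of $\Gamma v$ of smallest height $h$.

For a tuple $(a_1,...,a_n)$ in the orbit put $v_0:=v$ and
$v_i:=s_{a_i}(v_{i-1})$. Then $v_n=c^{-1}(v)=v$. By the finiteness just
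noted we can choose the tuple such that $\sum_ih(v_i)$ is minimal. The
$a_i$ generate the nondegenerate lattice $\oH_\Z$, so not all $v_i$ are
equal to $v$. Let $z$ be the highest one, and let $i$ be the first index
with $v_i=z$. Then $0<i<n$.

{\bf Step 3:} {\it The peak.} Write $a=a_i$ and $b=a_{i+1}$. After sign
changes, which do not affect the $v_j$, the numbers $A:=h(a)$ and
$B:=h(b)$ are positive. Put
$$\xi:=I(z,a),\qquad\eta:=I(z,b),\qquad\kappa:=I(a,b).$$
Then $v_{i-1}=z-\xi a$ and $v_{i+1}=z-\eta b$, so $\xi>0$ and
$\eta\geq0$. The moves $\sigma_i$ and $\sigma_i^{-1}$ change only the
point $v_i$. They replace it by
\begin{eqnarray*}
s_as_b(z)&=&z-\xi a-\eta b+\kappa\eta\,a,\\
\textup{respectively}\qquad s_bs_a(z)&=&z-\xi a-\eta b+\kappa\xi\,b.
\end{eqnarray*}
By minimality neither of these points is lower than $z$, so
$$\xi A+\eta B\leq\kappa\eta A\qquad\textup{and}\qquad
\xi A+\eta B\leq\kappa\xi B.$$
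The first inequality shows $\eta>0$. Divide by $\eta A$ respectively
$\xi B$ and add. This gives
\begin{equation}\label{4.1}
\Bigl(\frac\xi\eta+\frac\eta\xi\Bigr)
+\Bigl(\frac AB+\frac BA\Bigr)\leq2\kappa.
\end{equation}
In particular $\kappa\geq2$.

Suppose $\kappa>2$. Then the plane $\R a+\R b$ has signature $(1,1)$,
and its orthogonal complement is positive definite. So the projection of
$z$ to this plane has square $\leq0$, and that of $v^*$ has square $<0$.
These squares are
$$\frac{2(\xi^2+\eta^2-\kappa\xi\eta)}{4-\kappa^2}\qquad\textup{and}
\qquad\frac{2(A^2+B^2-\kappa AB)}{4-\kappa^2}.$$
Hence the first bracket in \eqref{4.1} is $\geq\kappa$ and the second
one is $>\kappa$, which is impossible.

So $\kappa=2$, and \eqref{4.1} forces $A=B$. As $h$ is injective on
$\oH_\Z$, we obtain $a=b$. \hfill$\Box$

\begin{corollary}\label{t4.2}
Let $S\in T_n^{S^1}(\Z)$ with $n_-(S)\leq1$, and let $2k$ be the
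algebraic multiplicity of the eigenvalue $-1$ of $S^{-1}S^t$. Then $S$
is equivalent to a matrix which arises by $k$ successive doublings from
a positive definite matrix $R\in T_{n-2k}(\Z)$. The spectrum $\Sp(S)$
consists of $\Sp(R)$ and of $k$ copies of each of $-\frac12$ and
$\frac12$.
\end{corollary}

{\bf Proof:} If $S$ is not positive definite, then $S\sim D(S',\ell)$
for some $S'$ and $\ell$. For $n_-(S)=1$ this is Theorem \ref{t4.1}.
For $n_-(S)=0$ it follows from Theorem \ref{t3.1} (a) and Lemma
\ref{t2.3}, because then $\oH_\Z$ is a root lattice of rank $<n$. One
has $n_-(S')\leq1$, and Lemma \ref{t2.5} (a) gives
$\det(xS+S^t)=(x-1)^2\det(xS'+S'^t)$. Now use induction on $n$.
\hfill$\Box$

\begin{remark}\label{t4.3}
Let the columns $\ell$ of all $k$ doublings shrink linearly to $0$. By
Lemma \ref{t2.5} (a) the eigenvalues of the monodromy matrix do not
move. The end point has a positive semidefinite symmetrization, and on
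the segment from there to the unit matrix the eigenvalue $-1$ does not
occur again. So along this path the recipe of Cecotti and Vafa gives the
spectrum which was defined in section \ref{s1}.
\end{remark}

\section{The cases with at most one negative eigenvalue}\label{s5}

A positive definite $R\in T_l(\Z)$ is the matrix of a basis
$(u_1,...,u_l)$ of a root lattice $U$. The connected components
$R^{(1)},...,R^{(m)}$ of $R$ correspond to the irreducible summands
$U^{(1)},...,U^{(m)}$ of $U$. Define
$$\varepsilon(R):=\sum_{\alpha\in\Sp(R)}(1-12\alpha^2)
=\sum_{i=1}^m\varepsilon(R^{(i)}).$$
In Corollary \ref{t4.2} with $k\geq1$ one has $\alpha_n-\alpha_1=1$,
$n=l+2k$ and $12\sum_j\alpha_j^2=6k+l-\varepsilon(R)$, so
\begin{equation}\label{5.1}
12n\Bigl(\Var(\Sp(S))-\frac{\alpha_n-\alpha_1}{12}\Bigr)
=4k-\varepsilon(R).
\end{equation}

\begin{lemma}\label{t5.1}
Let $R$ be positive definite and connected, and let
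$\lambda\in U^*-\{0\}$. Then $\varepsilon(R)\leq2I(\lambda,\lambda)$.
Equality holds if and only if $U$ has type $A_{p-1}$ for some $p$ and
$I(\lambda,\lambda)=1-\frac1p$.
\end{lemma}

{\bf Proof:} The element $w=s_{u_1}\cdots s_{u_l}\in W$ has the
characteristic polynomial $g=\det(xR+R^t)$, and $g(1)=\det U$. So $g$ is
a product of cyclotomic polynomials $\Phi_d$ with $d>1$. A zero
$e^{2\pi i\theta}$ of $g$ with $0<\theta<1$ contributes
$1-12(\theta-\frac12)^2$ to $\varepsilon(R)$. In this way $\varepsilon$
becomes an additive function on such polynomials. Summation over
$\theta=\frac1d,...,\frac{d-1}d$ gives the first of the following
formulas. The second one follows by division and the third one by
M\"obius inversion, with $\pi$ running over primes:
$$\varepsilon\Bigl(\frac{x^d-1}{x-1}\Bigr)=2-\frac2d,\qquad
\varepsilon(x^d+1)=\frac1d,\qquad
\varepsilon(\Phi_d)=-\frac2d\prod_{\pi|d}(1-\pi).$$

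First case, type $A_{p-1}$: The permutation $w$ has no eigenvalue $1$ on
$U$, so it is a $p$-cycle. Thus $\varepsilon(R)=2(1-\frac1p)$, and
Theorem \ref{t3.1} (c) gives the claim. In the remaining cases
$I(\lambda,\lambda)\geq1$, and it suffices to show $\varepsilon(R)<2$.

Second case, type $D_l$: The signed permutation $w$ has no eigenvalue
$1$, so all its cycles are negative, and $g=\prod_j(x^{d_j}+1)$. Because
of $g(1)=4$ there are two factors. As $d_1+d_2=l\geq4$, we get
$\varepsilon(R)=\frac1{d_1}+\frac1{d_2}\leq\frac43$.

Third case, type $E_l$: Here $\deg g\leq8$ and $g(1)\leq3$. If some
factor $\Phi_d$ has an index $d$ with at least three prime divisors,
then $g=\Phi_{30}$ and $\varepsilon(R)=\frac8{15}$. Suppose not. Factors
whose index has two prime divisors have $\varepsilon<0$. Because of
$\Phi_{\pi^a}(1)=\pi$, at most one factor has a prime power $\pi^a$ as
index, and it contributes $2(\pi-1)/\pi^a<2$. \hfill$\Box$

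\bigskip
A doubling $D(R,\ell)$ with $\ell\in\Z^l$ is the matrix of the tuple
$(u_1,...,u_l,b,b)$ in the lattice $U\oplus\Z b$ with $I(b,b)=2$ and
$(I(u_j,b))_j=\ell$. Its {\it weight} is the orthogonal projection
$\lambda\in U^*$ of $b$ to $U_\Q$. The components of $\lambda$ in the
irreducible summands are called $\lambda^{(i)}$. By Lemma \ref{t2.3} the
orbit of the matrix does not change if $\lambda$ is replaced by another
element of $W\lambda$.

\begin{lemma}\label{t5.2}
Let $R$ be positive definite, and let $S=D(R,\ell)\in T_{l+2}(\Z)$ have
the weight $\lambda$. Then $\chi(S)=2-I(\lambda,\lambda)$. One has
$n_-(S)=1$ if $\chi(S)<0$, and $n_-(S)=0$ otherwise. $S$ is connected if
and only if all $\lambda^{(i)}$ are nonzero.
\end{lemma}

{\bf Proof:} $H_\Z$ is the orthogonal sum of $U\oplus\Z b$ and the line
$\Z(e_n-e_{n-1})\subset\Rad I$. The vector $b-\lambda$ is orthogonal to
$U$ and has the square $2-I(\lambda,\lambda)$. This gives $n_-(S)$. If
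this square is not $0$, the corank is $1$ and
$d(S)=\det U\cdot(2-I(\lambda,\lambda))$. If it is $0$, the corank is
$2$ and the same formula holds. Finally
$$\det U=\det(E+R^{-1}R^t)=\prod_{\alpha\in\Sp(R)}2\cos(\pi\alpha).$$
The last statement is read off from the diagram. \hfill$\Box$

\bigskip
{\bf Proof of Theorem \ref{t1.3}:} (a) Let $k$ be as in Corollary
\ref{t4.2}. If $k\geq2$, then $\alpha_1=\alpha_2$, and so $n_-(S)=0$ by
hypothesis.

First case, $k=0$: $S$ is positive definite and $\chi(S)=0$. Theorem
\ref{t1.2} (a) applies.

Second case, $k=1$: We can suppose $S=D(R,\ell)$ as in Lemma \ref{t5.2}.
By \eqref{5.1} and Lemma \ref{t5.2}
$$12n\Bigl(\Var(\Sp(S))-\frac{\alpha_n-\alpha_1}{12}
-\frac{\chi(S)}{6n}\Bigr)
=\sum_{i=1}^m\Bigl(2I(\lambda^{(i)},\lambda^{(i)})
-\varepsilon(R^{(i)})\Bigr).$$
By Lemma \ref{t5.1} this is $\geq0$, and it is $0$ if and only if each
$U^{(i)}$ has some type $A_{p_i-1}$ and
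$I(\lambda^{(i)},\lambda^{(i)})=1-\frac1{p_i}$. The star matrix
$S(p_1,...,p_m)$ has this property. It satisfies \eqref{1.3} by Lemma
\ref{t5.2} and because its polynomial $\det(xS+S^t)$ is
$(x-1)^2\prod_i\frac{x^{p_i}-1}{x-1}$.

Conversely, suppose that the sum is $0$. A move on two orthogonal roots
exchanges them, so we can sort $u_1,...,u_l$ by components. The product
of the $i$-th component is a $p_i$-cycle. Hence it is also the product
of a linearly ordered system of simple roots of $U^{(i)}$. By Theorem
\ref{t3.1} (b) we can suppose that the component is this system, so
$R^{(i)}=R_{p_i}$. Let $\omega^{(i)}$ be the fundamental weight of its
first root. By Theorem \ref{t3.1} (c),
$\lambda^{(i)}\in\pm W\omega^{(i)}$. Changing if necessary the signs of
all roots of the component, we get $\lambda^{(i)}\in-W\omega^{(i)}$. By
Lemma \ref{t2.3} we can now arrange $\lambda^{(i)}=-\omega^{(i)}$ for
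all $i$. Then the matrix is $S(p_1,...,p_m)$.

Third case, $k\geq2$ and $n_-(S)=0$: By Theorem \ref{t3.1} (a) and the
Lemmata \ref{t2.3} and \ref{t2.5} (a) we can suppose that $S$ is the
matrix of a tuple $(u_1,...,u_l,b_1,b_1,...,b_k,b_k)$ in the root
lattice $\oH_\Z$, with $u_1,...,u_l$ linearly independent. The corank is
at least $k$, so $\chi(S)=0$. We have to show that \eqref{1.2} is
strict, which by \eqref{5.1} means $\varepsilon(R)<4k$.

Let $\lambda_j\in U^*$ be the projection of $b_j$ to $U_\Q$. Then
$I(\lambda_j,\lambda_j)\leq2$. As $S$ is connected, for each $i$ there
is a $j$ with $\lambda_j^{(i)}\neq0$. Lemma \ref{t5.1} gives
$$\varepsilon(R)\leq2\sum_{j=1}^kI(\lambda_j,\lambda_j)\leq4k.$$
If both were equalities, then $b_j=\lambda_j$ for all $j$, and for each
$i$ there would be only one $j$ with $\lambda_j^{(i)}\neq0$. Then $b_1$
and the summands $U^{(i)}$ with $\lambda_1^{(i)}\neq0$ would be
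orthogonal to $b_2,...,b_k$ and to the other summands. But $S$ is
connected.

(b) Suppose that the three conditions hold. Then \eqref{1.2} and
\eqref{1.4} give $\chi(S)\leq0$ and equality in \eqref{1.2}. By part (a)
either $S$ belongs to an ADE-singularity or $S\sim S(p_1,...,p_m)$. In
the latter case \eqref{1.3} gives $m=3$ and
$\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\leq1$. So $S$ is distinguished by
Theorem \ref{t3.2} (c).

Conversely, let $S$ be distinguished. By Theorem \ref{t3.2} the trace is
$1$, and either $S$ belongs to an ADE-singularity or $S\sim S(p,q,r)$
with $\frac1p+\frac1q+\frac1r\leq1$. In the first case
$\alpha_1<\alpha_2$ because the smallest exponent $1$ of an irreducible
root system has multiplicity one. In the second case
$\alpha_1<\alpha_2$ because $k=1$. In both cases $\chi(S)\leq0$, and
\eqref{1.4} is an equality by part (a). \hfill$\Box$

\begin{theorem}\label{t5.3}
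For each $n\geq3$, doubling induces a bijection between the following
two sets.
\begin{list}{}{}
\item[(S1)] The isomorphism classes of triples $(U,w,W\lambda)$, where
$U$ is a root lattice of rank $n-2$, $w$ is a quasi-Coxeter element, and
$\lambda\in U^*$ satisfies $I(\lambda,\lambda)>2$ and
$\lambda^{(i)}\neq0$ for all $i$.
\item[(S2)] The orbits of connected matrices $S\in T_n^{S^1}(\Z)$ with
$n_-(S)=1$ and $\alpha_1<\alpha_2$.
\end{list}
\end{theorem}

{\bf Proof:} Given a triple, choose a basis of roots with product $w$,
and double its matrix with the weight $\lambda$. The orbit is well
defined by Theorem \ref{t3.1} (b) and Lemma \ref{t2.3}. By the Lemmata
\ref{t2.5} (a) and \ref{t5.2} and Corollary \ref{t4.2} this maps (S1)
onto (S2).

Suppose that two triples give the same orbit. The lattice $U\oplus\Z b$
of the first one is nondegenerate. So in it the tuple
$(u_1,...,u_l,b,b)$ is equivalent to a generating tuple
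$(u_1',...,u_l',b',b')$ which represents the second triple
$(U',w',W'\lambda')$. Both tuples have the same product $c$. The
rational image of $c-\id$ is $U_\Q$ and also $U'_\Q$. Both sublattices
are primitive, so $U=U'$, $w=w'$ and $b'\in\pm b+U$. Replacing $b'$ by
$-b'$ changes the second triple only by the isomorphism $-\id$. So we
can suppose $b'\in b+U$.

Fix simple roots of $U$. Replace $b$ and $b'$ by elements of $Wb$ and
$Wb'$ whose pairings with all simple roots are $\leq0$. Still
$y:=b'-b\in U$. The Gram matrix of $b$ and the simple roots is a
generalized Cartan matrix. Its Weyl group is the group $\Gamma$ of the
tuple, and $b'$ is one of its real roots by Remark \ref{t2.2} (i). The
coefficients of a real root all have the same sign
\cite[\S1.3 and \S5.1]{Ka90}. So $y$ is a nonnegative combination of
simple roots, and $I(y,b)\leq0$ and $I(y,b')\leq0$. The sum of these two
numbers is $I(b',b')-I(b,b)=0$. Hence both vanish, and so does their
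difference $I(y,y)$. Thus $b=b'$ and $W\lambda=W\lambda'$. \hfill$\Box$

\begin{examples}\label{t5.4}
The following connected matrices have $n_-=1$. Each violates exactly one
of the three conditions in Theorem \ref{t1.3} (b).

(i) $S(2,2,2,3)$ has $\chi=-\frac16$ and trace $2$.

(ii) Take the direct sum of $S(5,5,5)$ and $S(5,5)$, and put $-1$ at the
four places above the diagonal which join the two centers. By Lemma
\ref{t2.3} this is equivalent to a twofold doubling with $U=5A_4$ and
$n=24$. The projections of $b_1$ and $b_2$ to $U^\perp$ have the Gram
matrix
$\left(\begin{smallmatrix}-2/5&-1\\-1&2/5\end{smallmatrix}\right)$, so
$n_-=1$ and $\chi=0$. The trace is $5-4=1$, and \eqref{1.4} is an
equality by \eqref{5.1}. But $\alpha_1=\alpha_2$.

(iii) In the diagram of $S(3,3,4)$ attach the doubled center to the
middle vertex of the longest arm instead of its end. The spectrum and
the trace remain those of $S(3,3,4)$, and $\Pi(S)$ remains empty. But
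$\chi$ drops from $-\frac1{12}$ to $-\frac13$, and \eqref{1.4} fails.
\end{examples}

\section{Counterexamples in the indefinite cases}\label{s6}

In this section $2\leq p\leq q\leq r$ and
$\frac1p+\frac1q+\frac1r\leq1$. Write $S(p,q,r)=D(R,\ell)$ as in
Definition \ref{t2.4} (b). Its weight $\lambda$ has
$I(\lambda,\lambda)\geq2$. The choice $(p,q,r)=(3,3,n-5)$ in the next
theorem gives Theorem \ref{t1.4} (a).

\begin{theorem}\label{t6.1}
For $\rho\in\R$ put $S_\rho:=D(R,\rho\ell)$.

(a) The characteristic polynomial of $S_\rho^{-1}S_\rho^t$ does not
depend on $\rho$. The matrix $S_1$ is distinguished. The matrices $S_N$
for $N\in\Z_{\geq2}$ are connected, pairwise inequivalent and not
distinguished, and $n_-(S_N)=1$.

(b) If $T_{pqr}$ is hyperbolic, then all these $S_N$ are congruent to
$S_1$ over $\R$.
\end{theorem}

{\bf Proof:} (a) The first two statements are Lemma \ref{t2.5} (a) and
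Theorem \ref{t3.2} (c). By Lemma \ref{t5.2} the $S_N$ are connected, and
the numbers $\chi(S_N)=2-N^2I(\lambda,\lambda)$ are negative and
pairwise different. $\Pi(S_N)$ contains the prime divisors of $N$, so
Corollary \ref{t3.3} applies.

(b) Use \eqref{2.3} with $G=(1)$, $\Lambda=N\ell$, $Y=0$ and
$X=-N(R+R^t)^{-1}\ell$. It shows for all $N\geq1$ that $S_N$ is
congruent over $\Q$ to
$R\oplus\left(\begin{smallmatrix}\chi(S_N)/2&1\\-1&0
\end{smallmatrix}\right)$. Over $\R$ the class of the last block depends
only on the sign of $\chi(S_N)$. \hfill$\Box$

\bigskip
Conjecture 1.4 (b) in \cite{BaH25} presupposes a map $\Sp^{CV}$. To each
real unitriangular $S$ for which $S^{-1}S^t$ has its eigenvalues in
$S^1$, it assigns real numbers $\alpha_1\leq...\leq\alpha_n$, symmetric
around $0$, such that these eigenvalues are the $e^{-2\pi i\alpha_j}$.
Put $\nu:=\alpha_n-\alpha_1$, and define the Bernoulli moments
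\cite{BrH20} by
$$\sum_{k\geq0}\Gamma^{Ber}_{2k}\frac{x^{2k}}{(2k)!}
=\Bigl(\frac{x/2}{\sinh(x/2)}\Bigr)^\nu\cdot\sum_{j=1}^ne^{\alpha_jx}.$$
The conjecture asks for bounds $r(k,n,\nu)>0$ such that a connected
$S\in T_n^{S^1}(\Z)$ is distinguished if and only if
\begin{equation}\label{6.1}
0\leq(-1)^k\Gamma^{Ber}_{2k}\leq r(k,n,\nu)\qquad\textup{for all }k\geq1.
\end{equation}
As the map $\Sp^{CV}$ is not constructed in \cite{BaH25}, we state which
of its expected properties we use.

\begin{corollary}\label{t6.2}
(a) Let $n\geq8$, and let $\Sp^{CV}$ be continuous along one of the
lines $(S_\rho)$ of size $n$. Then no condition on $\Sp^{CV}$ recognizes
the distinguished matrices among the connected ones. In particular the
conjecture is false for this $n$, whatever the bounds are.

(b) Let $2\leq n\leq7$, and let $\Sp^{CV}(S)$ lie in
$(-\frac12,\frac12)$ precisely for the positive definite $S$. Then the
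conjecture is true for this $n$.
\end{corollary}

{\bf Proof:} (a) A continuous logarithm of constant eigenvalues is
constant. So $\Sp^{CV}(S_1)=\Sp^{CV}(S_2)$.

(b) For fixed $n$ only finitely many characteristic polynomials occur,
so for fixed $n$ and $\nu>0$ only finitely many spectra occur. For each
of them some $\Gamma^{Ber}_{2k}$ with $k\geq1$ is nonzero, because the
generating function is analytic on $\R$ and unbounded for $x\to\infty$.
For $\nu<1$ choose $r(k,n,\nu)$ larger than all occurring values
$|\Gamma^{Ber}_{2k}|$. For $\nu\geq1$ choose it smaller than all nonzero
ones. Then \eqref{6.1} forces $\nu<1$, so $S$ is positive definite. The
left inequality for $k=1$ says $\Var\leq\frac\nu{12}$, so $S$ is
distinguished by Theorem \ref{t1.2} (a). Conversely, a singularity with
$n\leq7$ has type ADE. So $\nu<1$, and the left inequalities hold as
they do for all quasihomogeneous singularities
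\cite[Theorem 5.4]{BrH20}. \hfill$\Box$

\begin{remark}\label{t6.3}
The hypothesis in part (a) holds if the recipe of Cecotti and Vafa is
applied along the paths in Remark \ref{t4.3}. It is also built into the
version of the recipe in \cite[Conjecture 1.6]{BaH20}, where the
spectrum is constant on connected sets of matrices with fixed monodromy
eigenvalues.
\end{remark}

The matrices $S_N$ are detected by $\chi$. After tensoring with the
matrix of $A_2$, the effect of scaling one arm can be cancelled on
another arm, so that the integral bilinear form does not change at all.

\begin{theorem}\label{t6.4}
Let $(p,q,r)\neq(3,3,3)$. Let $f$ be the sum of $T_{pqr}$, of $z_3^3$
and of an arbitrary singularity $f'$ in further variables. Then there
are infinitely many orbits of connected matrices in $T_n(\Z)$ which are
congruent over $\Z$ to the distinguished matrices of $f$, but which are
not distinguished for any singularity.

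This applies to $z_0^4+z_1^4+z_2^3$, where $n=18$ and $n_-=2$.
\end{theorem}

{\bf Proof:} Put
$G:=R_3=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$,
$\widehat R:=R\otimes G$ and $\Lambda:=\ell\otimes G$. By Theorem
\ref{t3.2} (c) and (d)
$$S:=S(p,q,r)\otimes G=D(\widehat R,\Lambda,G)$$
is a distinguished matrix of $T_{pqr}+z_3^3$. We will apply Lemma
\ref{t2.5} (b) to it.

{\bf Step 1:} {\it Reduction to one equation.} For a $2\times2$ matrix
$Z$ put $\tau(Z):=Z_{11}+Z_{21}+Z_{22}$. One has
$$GY-Y^tG=\begin{pmatrix}-y_3&y_1+y_2-y_3\\y_3-y_2&y_2\end{pmatrix}
\qquad\textup{for }Y=\begin{pmatrix}y_1&y_2\\y_3&0\end{pmatrix}.$$
Each integral matrix with $\tau=0$ arises in this way from an integral
$Y$. So \eqref{2.1} can be solved for $Y$ as soon as
\begin{equation}\label{6.2}
\tau(X^t\widehat RX+X^t\Lambda)=0.
\end{equation}
Split $X$ into three blocks $X_1,X_2,X_3$ according to the arms. The
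matrix $\widehat R$ is block diagonal. So the left hand side of
\eqref{6.2} is a sum of three contributions, and \eqref{2.2} can be
evaluated for each arm separately.

{\bf Step 2:} {\it The first two arms.} Let $N>1$ be an integer with
$N\equiv1\bmod p$. Then $j:=(N^2-1)(1-\frac1p)$ is an integer $\geq4$.
The Cartan matrix $C_p:=R_p+R_p^t$ has determinant $p$, so
$y:=(N-1)C_p^{-1}\ell_p$ is integral. Because of
$\ell_p^tC_p^{-1}\ell_p=1-\frac1p$,
$$y^tR_py+y^t\ell_p
=\Bigl(\frac{(N-1)^2}2+N-1\Bigr)\Bigl(1-\frac1p\Bigr)=\frac j2.$$
Put $X_1:=y\otimes E_2$. Its contribution to \eqref{6.2} is
$\frac j2\tau(G)=j$. The first block of $\widetilde\Lambda$ is
$(\ell_p+C_py)\otimes G=N\ell_p\otimes G$. Put $X_2:=0$. The second
block of $\widetilde\Lambda$ is then $\ell_q\otimes G$.

{\bf Step 3:} {\it The third arm.} The hypothesis gives $r\geq4$. Let
$K$ be the column of $r-1$ blocks of size $2\times2$ which starts with
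$$K_1=\begin{pmatrix}-1&0\\0&0\end{pmatrix},\quad
K_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
K_3=\begin{pmatrix}1&0\\1&-1\end{pmatrix}$$
and continues with zeros. Then
\begin{eqnarray*}
K^t(R_r\otimes G)K&=&\sum_{i=1}^3K_i^tGK_i-K_1^tGK_2-K_2^tGK_3
=\begin{pmatrix}1&2\\-2&1\end{pmatrix},\\
K^t(\ell_r\otimes G)&=&-K_1^tG=\begin{pmatrix}1&-1\\0&0\end{pmatrix}.
\end{eqnarray*}
The values of $\tau$ on these matrices are $0$ and $1$. So $X_3:=-jK$
contributes $-j$, and \eqref{6.2} holds. The third block of
$\widetilde\Lambda$ is congruent to $\ell_r\otimes G$ modulo $j$, so it
is not $0$.

{\bf Step 4:} {\it Conclusion.} By Lemma \ref{t2.5} (b) the
unitriangular matrix $S^{(N)}:=D(\widehat R,\widetilde\Lambda,G)$ is
congruent to $S$ over $\Z$. Its diagonal blocks for the three arms and
for the center are connected, and each arm is joined to the center. So
$S^{(N)}$ is connected. Modulo $N$ the first arm splits off.

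Let $S'$ be a distinguished matrix of $f'$. Then $S^{(N)}\otimes S'$ is
connected and congruent to the distinguished matrix $S\otimes S'$ of
$f$. The finite set $\Pi(S^{(N)}\otimes S')$ contains the prime divisors
of $N$. By Corollary \ref{t3.3} this matrix is not distinguished. Each
prime which does not divide $p$ divides some admissible $N$. So by Lemma
\ref{t2.7} these matrices lie in infinitely many orbits.

Finally take $(p,q,r)=(2,4,4)$ and $f'$ of type $A_1$. The family
$T_{244}$ contains the suspension of $z_0^4+z_1^4$, so $S$ is a
distinguished matrix of $z_0^4+z_1^4+z_2^3$. By Theorem \ref{t3.2} (d)
the blocks of $\widehat R$ are distinguished matrices of $A_2$, $E_6$
and $E_6$, so $\widehat R$ is positive definite of size $14$. As $G-G^t$
is invertible, the shape of $D'$ in the proof of Lemma \ref{t2.5} shows
that $S+S^t$ is over $\Q$ the orthogonal sum of
$\widehat R+\widehat R^t$ and two hyperbolic planes. Hence $n=18$ and
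$n_-(S)=2$. \hfill$\Box$

\end{document}
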